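# Exact conditions and the exact rate for whole robustness to outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desgagné (2015) gave sufficient conditions for a location–scale posterior to reject diverging outliers completely, and later work extended them to linear regression. We replace these conditions by necessary and sufficient ones. Our results cover general fixed designs, improper priors, asymmetric errors, and outliers diverging at unrelated rates. We also find the exact rate of rejection for log-Pareto tails, and show that no continuous positive error density improves its order. The main tool is a two-sided estimate of the marginal likelihood that is uniform in the data.

## 1. Setting and previous results

Consider the model

$$y_i=x_i^\top\beta+\sigma\varepsilon_i,\qquad i=1,\dots,n.$$

The rows $x_i\in\mathbb R^p\setminus\{0\}$ of the design matrix $X$ are fixed. The errors are independent, with a continuous, strictly positive density $f$. The prior density $\pi(\beta,\sigma)\ge0$ may be improper. The location–scale model is the case $p=1$, $x_i=1$. Write

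$$g(z)=|z|f(z),\quad f_\sigma(r)=\frac{f(r/\sigma)}{\sigma},\quad r_i=y_i-x_i^\top\beta,\quad L_I=\prod_{i\in I}f_\sigma(r_i),\quad m_I=\int\pi L_I,$$

and let $L$ and $m$ refer to the full sample.

The indices split into a clean set $K$ of size $k$, whose rows span $\mathbb R^p$, and a set $O$ of $\ell\ge1$ outliers. The clean responses are fixed, and

$$\omega=\min_{i\in O}|y_i|\to\infty .$$

Let $\ell_+$ and $\ell_-$ count the positive and negative outliers, and put $\Phi=\prod_{i\in O}f(y_i)$. A *linear path* is $y=a+tb$ with $t\to\infty$, where $O=\{i:b_i\ne0\}$.

Let $P_y$ be the full posterior and $Q$ the posterior given the clean data. Put $\mathrm{TV}(y)=\sup_A|P_y(A)-Q(A)|$, with $\mathrm{TV}(y)=1$ if $m=\infty$. **Whole robustness** means $\mathrm{TV}(y)\to0$.

The best previous results I know for this model are listed below. All concern linear paths and symmetric $f$ with $g$ log-regularly varying, meaning $g(z^u)/g(z)\to u^{-\rho}$.

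| Source | Setting | Sufficient condition |
|---|---|---|
| Desgagné [1] | location–scale, $\sigma\pi$ bounded | $k>\max(\ell_-,\ell_+)$ |
| Gagnon, Desgagné, Bédard [2] | rows in general position, $\pi\le C\max(1,1/\sigma)$ | $k\ge\ell+2p-1$; for $M$th moments, $k\ge\ell+2p-1+2M$ |
| Hamura, Irie, Sugasawa [3]; Hamura [4] | classes of proper priors | $k\ge\ell+p$ |
| Gagnon [5] | proper priors with sub-exponential coefficients | $k\ge\ell$ |

Here "general position" means that any $p$ rows are linearly independent.

Section 6 of [1] leaves open the case of asymmetric tails, and that of tails such as $z^{-1}\exp\{-(\log z)^\alpha\}$ with $0<\alpha<1$. Remark 2.3 of [2] suggests that the tail condition is almost necessary, and [3] shows that lighter polynomial tails fail within a parametric family. I know of no earlier exact characterization or exact rate for this model.

## 2. Results

Our first result is the sharp form of the main theorem of [1].

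**Theorem 1 (location–scale).** As in [1], let $f$ be symmetric with $g$ eventually nonincreasing, and let $k\ge2$. Take $\pi=1/\sigma$ and a linear path whose pairs $(a_i,b_i)$ are distinct. Whole robustness holds **if and only if**

1. $g$ is slowly varying, that is, $g(uz)/g(z)\to1$ for every $u>0$; and
2. $k>\max_{c\ne0}\#\{i:b_i=c\}$.

These conditions suffice for every prior with $\sigma\pi$ bounded. For such priors, condition 1 and $k>\max(\ell_-,\ell_+)$ give whole robustness at arbitrary rates of divergence, provided the distances between observations stay bounded away from zero.

For example, two clean observations reject any number of outliers with distinct velocities $b_i$. Distinctness of the observations is also used in the proofs of [1]. It cannot be dropped, since a tie makes the posterior under $1/\sigma$ improper (Theorem 2(a)).

### Assumptions and notation

Except in Theorems 1, 5 and 6(b), we assume:

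- **(F1)** $g(uz)\le Cg(z)$ for $|z|\ge1$ and $u\ge1$.
- **(F2)** $g(uz)/g(z)\to1$ as $z\to\pm\infty$, for every $u>0$.

Condition (F1) weakens the monotonicity assumed in [1]. Condition (F2) follows from log-regular variation [1, Proposition 4]. It also covers the tails left open in [1], and it imposes no relation between the two tails.

Write $\langle z\rangle=\max(1,|z|)$. Constants in $\lesssim$ and $\asymp$ may depend on the fixed ingredients of the problem, but never on $(\beta,\sigma)$ or on the diverging responses. The number $\epsilon>0$ is arbitrarily small.

A *basis* is a set $B$ of $p$ indices with linearly independent rows. Let $\beta_B=X_B^{-1}y_B$ be its exact fit, with residuals $e_{Bj}=y_j-x_j^\top\beta_B$. Fix an envelope $w(\sigma)\ge\pi(\beta,\sigma)$ and define

$$W_B=\int_0^\infty w(\sigma)\prod_{j\notin B}f_\sigma(e_{Bj})\,d\sigma,\qquad \Delta(y)=\frac1\Phi\sum_{B\not\subset K}W_B .$$

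### An exact criterion

**Theorem 2.**

(a) For all $y\in\mathbb R^n$, we have $\int wL\asymp\sum_BW_B$. If $w=1/\sigma$ and $h_B=\min_{j\notin B}|e_{Bj}|$, then

$$W_B\asymp\prod_{j\notin B}f_{h_B}(e_{Bj})\ \text{ if }h_B>0,\qquad W_B=\infty\ \text{ if }h_B=0 .$$

The constants depend only on $f$ and $X$.

(b) Suppose $Q$ is proper and $E_Q\sigma^c<\infty$ for some $c>0$. Along any sequence with $\omega\to\infty$, the condition $\Delta(y)\to0$ implies whole robustness. If $\pi=w$, it is also necessary.

To turn this criterion into counting conditions, we use the following assumption.

**(P)** For some $0\le\lambda<k-p$, we have $\int_u^{2u}w\lesssim\langle u\rangle^\lambda$ for all $u>0$. In addition, one of the following holds:

- **(P1)** The data are separated: for a fixed $\delta>0$, $|e_{Bj}|\ge\delta$ for all bases $B$ and all $j\notin B$.
- **(P2)** $\int_0^1\sigma^{-n}w(\sigma)\,d\sigma<\infty$.

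The priors of [1] have $\lambda=0$, and those of [2] have $\lambda=1$. On a linear path, (P1) holds for large $t$ unless some $e_{Bj}$ with $j\notin B$ vanishes identically. In that case the posterior under $1/\sigma$ is improper.

### Linear paths

Let $\|\cdot\|_0$ count nonzero coordinates. Let $\Gamma$ be the set of minimizers of $\gamma\mapsto\|b-X\gamma\|_0$, and put $K_\gamma=\{i:b_i=x_i^\top\gamma\}$.

**Theorem 3.** Assume (P) along $y=a+tb$ for large $t$. Then $\Gamma$ is finite, and the following hold.

(a) If $\Gamma=\{0\}$, then $\Delta=O(t^{-c})$ for some $c>0$, and whole robustness holds.

(b) Let $\pi=w$. Let $Q_\gamma$ be the posterior given $y_{K_\gamma}$, and put $\mu_\gamma=m_{K_\gamma}\prod_{i\notin K_\gamma}f(y_i-tx_i^\top\gamma)$. Then $m\sim\sum_{\gamma\in\Gamma}\mu_\gamma$ and

$$\Bigl\|P_y-\frac{\sum_{\gamma\in\Gamma}\mu_\gamma Q_\gamma}{\sum_{\gamma\in\Gamma}\mu_\gamma}\Bigr\|_{\rm TV}\to0 .$$

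(c) If $\pi=w$ and $f(-z)\asymp f(z)$, whole robustness holds if and only if $\Gamma=\{0\}$.

Part (b) identifies the posterior even when robustness fails.

### Arbitrary rates

Now fix only the signs $s_i$ of the outliers. Define the *margin*

$$\kappa=\min_{\gamma\ne0}\Bigl(\#\{i\in K:x_i^\top\gamma\ne0\}-\#\{i\in O:s_ix_i^\top\gamma>0\}\Bigr).$$

**Theorem 4.** Assume (P), and put $\nu=\min(\kappa,\,k-p-\lambda)$.

(a) If $\kappa\ge1$, then $\Delta\lesssim\omega^{-\nu+\epsilon}$. Whole robustness holds uniformly as $\omega\to\infty$, whatever the relative sizes of the outliers.

(b) For every integer $0\le M<\nu$, we have $\int(1+|\beta|+\sigma)^M\,|dP_y-dQ|\to0$.

(c) If $\kappa\le0$, $\pi=w$ and $f(-z)\asymp f(z)$, whole robustness fails along some linear path that has these signs and satisfies (P).

If the clean rows are in general position, then $\kappa\ge k-\ell-p+1$. For the prior class of [2], and with $k\ge p+2$ as there, the condition $k\ge\ell+2p-1$ therefore improves to

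$$k\ge\ell+p .$$

For $M$th moments it suffices that $k\ge\max(\ell,2)+p+M$.

The bound $k\ge\ell+p$ is sharp. When all rows are in general position, take $\gamma\neq0$ orthogonal to $p-1$ clean rows and $s_i=\operatorname{sign}(x_i^\top\gamma)$. This gives $\kappa=k-\ell-p+1$.

Some restriction like (P1) is needed under $1/\sigma$. In the location–scale model, take $g(z)\asymp(\log|z|)^{-\rho}$ in the tails, $k\ge3$ distinct clean values, and two outliers at $\omega$ and $\omega+\omega^{-\alpha}$ with $\alpha\ge0$. Theorem 2 gives $\Delta\asymp\omega^{\alpha+2-k}(\log\omega)^{-\rho(k-2)}$. So robustness holds exactly when $\alpha\le k-2$.

### Necessity of the tail condition, and the rate

**Theorem 5.** Suppose $g$ is eventually nonincreasing in $|z|$ on each tail, $\pi>0$, and $Q$ is proper. If whole robustness holds along one linear path, then $g$ is slowly varying in each tail that contains an outlier.

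Put $D=\tfrac12E_Q|\log\sigma-E_Q\log\sigma|>0$, with $D=\infty$ if $\log\sigma$ is not $Q$-integrable.

**Theorem 6.** Let $Q$ be proper.

(a) Suppose $g$ is $C^1$ for large $|z|$ and $-zg'(z)\log|z|/g(z)\to\rho\in(0,\infty)$ as $|z|\to\infty$. Suppose also that $E_Q(|\beta|+\sigma+|\log\sigma|)<\infty$ and $\Delta=o(1/\log\omega)$. Then

$$\mathrm{TV}(y)\sim\rho D\sum_{i\in O}\frac1{\log|y_i|}.$$

(b) Let $f$ be **any** continuous positive density, and let $\pi$ be continuous and positive. With a single outlier $z\to+\infty$,

$$\limsup_{z\to\infty}\ \mathrm{TV}(z)\log z\ \ge\ D .$$

In (a), the condition on $\Delta$ holds under Theorem 3(a) or 4(a). The moment condition holds under (P) if $k>p+\lambda+1$ and any $k-1$ clean rows span $\mathbb R^p$.

Part (a) covers the log-Pareto tails $g\propto(\log|z|)^{-\rho}$ of [1]. It also covers $g\propto(\log|z|)^{-1}(\log\log|z|)^{-2}$, for which $\rho=1$. The constant in (b) is therefore attained.

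### Proper priors

**Proposition 7.** Let the prior $\Pi$ be any probability measure. Whole robustness holds at arbitrary rates, with no separation assumption, if either

(a) $\kappa\ge1$ and $E_\Pi\sigma^{-n}<\infty$; or

(b) $E_\Pi[\sigma^{-k}\langle\sigma\rangle^c\langle\beta/\sigma\rangle^{\ell+c}]<\infty$ for some $c>0$.

Unlike [3], part (a) places no condition on the law of $\beta$. Part (b), with $c=1$, covers the normal–inverse-gamma prior of [5] for any number of outliers.

## 3. Four lemmas

**Lemma 1.** Fix $A\ge1$ and $\delta>0$.

(a) $\langle z\rangle^{-1-\epsilon}\lesssim f(z)\lesssim\langle z\rangle^{-1}$. Hence $(\sigma+|r|)f_\sigma(r)\lesssim1$.

(b) $f(z)\lesssim f(uz)$ for all $z$ and $0\le u\le A$.

(c) $f(z-v)\lesssim f(z)\langle(sv)_+\rangle^{1+\epsilon}$, where $s$ is the sign of $z$ (either sign if $z=0$).

(d) $f_\sigma(r)\lesssim\langle\sigma\rangle^\epsilon f(r)$ for $|r|\ge\delta$ and $\sigma>0$.

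(e) $f_\sigma(z-v)/f(z)\to1$ as $|z|\to\infty$, locally uniformly in $(v,\sigma)$.

*Proof.* We use two standard facts about slow variation [6, Theorems 1.2.1 and 1.5.6]. The convergence in (F2) is locally uniform in $u$. Also, Potter's bound gives $g(z)\lesssim u^\epsilon g(uz)$ for $|z|\ge\delta$ and $u\ge1$.

The first fact gives (e). Potter's bound and the boundedness of $g$, which follows from (F1), give (a).

For (b), the case $|uz|\le1$ follows from continuity, positivity and (a). When $|uz|>1$, use (F1) if $u\le1$ and Potter's bound if $u>1$.

For (c), take $z\neq0$, the case $z=0$ being trivial. If $sv\le|z|/2$, then $z/(z-v)\in[0,2]$ and (b) applies. Otherwise $f(z-v)\lesssim1\lesssim f(z)\langle z\rangle^{1+\epsilon}$ and $|z|<2sv$.

For (d), the ratio $f_\sigma(r)/f(r)$ equals $g(r/\sigma)/g(r)$. If $\sigma\le1$, use (F1), which extends to $|z|\ge\delta$ by continuity and positivity. If $1<\sigma\le|r|/\delta$, use Potter's bound. If $\sigma>|r|/\delta$, then $g(r/\sigma)\lesssim1\lesssim(|r|/\delta)^\epsilon g(r)\le\sigma^\epsilon g(r)$. ∎

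Put $R=L_O/\Phi$ and $Z=E_QR=m/(m_K\Phi)$, so that $dP_y/dQ=R/Z$. By (e), $R\to1$ locally uniformly. With Scheffé's lemma, this gives

$$\mathrm{TV}\to0\iff Z\to1\iff R\to1\text{ in }L^1(Q).\tag{1}$$

In particular, whole robustness yields all of conclusions (a)–(e) of [1, Theorem 1].

The next lemma is the main tool. Integrating out $p$ likelihood factors is a device used in [2, 4]. Here the factors are chosen by a linear program, which controls the size and sign of every other residual.

**Lemma 2.** Up to a null set, $\mathbb R^p$ is partitioned into cells $\mathcal C_B$, indexed by the bases, such that

$$0\le e_{Bj}/r_j(\beta)\le n\qquad\text{for all }\beta\in\mathcal C_B\text{ and all }j.\tag{2}$$

Moreover,

$$\int_{\beta\in\mathcal C_B}wL\ \lesssim\ W_B\ \lesssim\ \int_{|\beta-\beta_B|\le\sigma}wL,\tag{3}$$

with constants depending only on $f$ and $X$.

*Proof.* Fix $\beta$ with all residuals nonzero. Minimize $\sum_jr_j(\gamma)/r_j(\beta)$ over the polyhedron

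$$\{\gamma:\ r_j(\gamma)/r_j(\beta)\ge0\text{ for all }j\}.$$

This polyhedron contains $\beta$. It contains no line, because $X$ has rank $p$. The objective is affine and nonnegative on it, so the minimum is attained at a vertex, and every vertex is some $\beta_B$.

The objective equals $n$ at $\gamma=\beta$. Each of its nonnegative terms is therefore at most $n$ at the minimizer, which is (2). Assign $\beta$ to the first basis, in a fixed order, that satisfies (2).

On $\mathcal C_B$, Lemma 1(b) gives $f_\sigma(r_j)\lesssim f_\sigma(e_{Bj})$. Apply this for $j\notin B$, and use $\int\prod_{i\in B}f_\sigma(r_i)\,d\beta=|\det X_B|^{-1}$. This proves the first inequality in (3).

If $|\beta-\beta_B|\le\sigma$, then $(r_j-e_{Bj})/\sigma$ is bounded. Lemma 1(c) then gives $L\gtrsim\sigma^{-p}\prod_{j\notin B}f_\sigma(e_{Bj})$. The ball has volume of order $\sigma^p$, which proves the second inequality. ∎

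The next lemma is a signed version, for general designs, of a product inequality used in [3, 4].

**Lemma 3.** For all $\gamma\in\mathbb R^p$, with $v_i=x_i^\top\gamma$,

$$\frac{\prod_{i\in O}\langle(s_iv_i)_+\rangle}{\prod_{i\in K}\langle v_i\rangle}\lesssim\langle\gamma\rangle^{-\kappa}.$$

*Proof.* Let $V=\max_i|v_i|\asymp|\gamma|$. We may assume $V>1$. The logarithm of the left side is $\int_1^VN(u)\,du/u$, where

$$N(u)=\#\{i\in O:s_iv_i>u\}-\#\{i\in K:|v_i|>u\}.$$

Let $S=\{i:|v_i|\le u\}$, and let $\gamma'$ be the orthogonal projection of $\gamma$ onto $\{x_i:i\in S\}^\perp$. Equivalence of norms on the span of these rows gives $\max_j|x_j^\top(\gamma-\gamma')|\le Au$. There are finitely many possible sets $S$, so $A\ge1$ can be chosen to depend only on $X$.

Suppose $u<V$ and no $|v_i|$ lies in $(u,Au]$. Then $x_i^\top\gamma'$ vanishes for $i\in S$ and has the sign of $v_i$ for $i\notin S$. In particular $\gamma'\ne0$, so $N(u)\le-\kappa$.

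The remaining values of $u$ have $du/u$-measure at most $n\log A$, and $N+\kappa\le2n$ everywhere. The integral is therefore at most $-\kappa\log V+2n^2\log A$. ∎

**Lemma 4.** Assume (P).

(a) If $B$ is a basis, $J$ is disjoint from $B$, and $j_0\in J$, then

$$\int_0^1w\prod_{j\in J}f_\sigma(e_{Bj})\,d\sigma\lesssim\langle e_{Bj_0}\rangle^\epsilon\prod_{j\in J}f(e_{Bj}).$$

(b) $\int_1^\infty\sigma^{-u}w\,d\sigma<\infty$ for $u>\lambda$.

(c) $Q$ is proper, and $E_Q\sigma^c<\infty$ for $0<c<k-p-\lambda$.

*Proof.* (a) Under (P2), use $f_\sigma(e)\lesssim\sigma^{-1}f(e)$ for $\sigma\le1$, which follows from Lemma 1(b).

Under (P1), apply Lemma 1(d) to every factor except the one with $e=e_{Bj_0}$. By Lemma 1(b), $f_\sigma(e)$ varies by a bounded factor on each dyadic interval of $\sigma$. Hence

$$\int_0^1wf_\sigma(e)\,d\sigma\lesssim\int_0^\infty f_\sigma(e)\frac{d\sigma}\sigma\le\frac1{|e|}\lesssim\langle e\rangle^\epsilon f(e).$$

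(b) Sum over dyadic intervals.

(c) Apply Lemma 2 to the clean data, with $\langle\sigma\rangle^cw$ in place of $w$. The resulting integrals over $\sigma\le1$ are finite by (a). For $\sigma\ge1$, the product of $k-p$ factors is $O(\sigma^{p-k})$, so (b) applies. ∎

## 4. Proof of Theorem 2

(a) The first claim follows from (3).

Let $w=1/\sigma$ and $h=h_B=|e_{Bj_0}|>0$. Substitute $\sigma=h\tau$. Since $|e_{Bj}|/h\ge1$, Lemma 1(d) gives $f_\sigma(e_{Bj})\lesssim\langle\tau\rangle^\epsilon f_h(e_{Bj})$ for $j\notin B$. For $j_0$ we use instead $f_\sigma(e_{Bj_0})\asymp f_\tau(\pm1)f_h(e_{Bj_0})$. The upper bound follows because, for $n\epsilon<1$,

$$\int_0^\infty\langle\tau\rangle^{n\epsilon}f_\tau(\pm1)\frac{d\tau}\tau=\int_0^\infty\langle1/u\rangle^{n\epsilon}f(\pm u)\,du<\infty .$$

For the lower bound, restrict to $1\le\tau\le2$ and use Lemma 1(b).

If $h_B=0$, one factor equals $f(0)/\sigma$. By Lemma 1(a), each other factor is at least a constant times $\sigma^\epsilon$ near zero. So $W_B=\infty$.

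(b) Let $U=\bigcup_{B\subset K}\mathcal C_B\times(0,\infty)$, and take $\omega$ large.

If $B\subset K$, then $\beta_B$ is fixed, so $e_{Bj}/y_j\to1$ for $j\in O$. On $\mathcal C_B$, inequality (2) and Lemma 1(b),(d) give, for $j\in O$,

$$f_\sigma(r_j)\lesssim f_\sigma(e_{Bj})\lesssim f_\sigma(y_j)\lesssim\langle\sigma\rangle^{\epsilon/\ell}f(y_j).$$

Together with (3), this gives

$$R1_U\lesssim\langle\sigma\rangle^\epsilon,\qquad E_Q[R1_{U^c}]\lesssim\Delta.\tag{4}$$

If $B\not\subset K$, then $\beta_B$ fits an outlier exactly, so $|\beta_B|\gtrsim\omega$. For $\beta\in\mathcal C_B$, applying (2) to the clean rows gives $|\beta_B|\lesssim1+|\beta|$. Hence $1_U\to1$ almost everywhere. By dominated convergence,

$$R1_U\to1\quad\text{in }L^1(Q).\tag{5}$$

If $\Delta\to0$, then (1), (4) and (5) give whole robustness.

Conversely, let $\pi=w$ and assume whole robustness. For $B\not\subset K$, the region $|\beta-\beta_B|\le\sigma$ lies in $\{|\beta|+\sigma\ge c'\omega\}$ for a constant $c'>0$. By (3) and (1),

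$$\Delta\lesssim E_Q|R-1|+Q(|\beta|+\sigma\ge c'\omega)\to0.\qquad∎$$

## 5. The counting conditions

### Proof of Theorem 3

Let $\ell_*=\min_\gamma\|b-X\gamma\|_0$. Since the clean rows span $\mathbb R^p$, we have $1\le\ell_*\le\ell$.

For $\gamma\in\Gamma$, the rows in $K_\gamma$ span $\mathbb R^p$. Otherwise we could move $\gamma$ orthogonally to them until a further coordinate of $b-X\gamma$ vanished. So each $\gamma\in\Gamma$ equals $\gamma_B:=X_B^{-1}b_B$ for some basis $B$, and $\Gamma$ is finite. Note that $\gamma_B=\gamma$ exactly when $B\subset K_\gamma$.

Fix $0<c<\min(1,k-p-\lambda)$. We claim that

$$W_B\lesssim t^{-\ell_*-c}\qquad\text{whenever }\gamma_B\notin\Gamma.\tag{6}$$

Each $e_{Bj}$ is affine in $t$, with slope $b_j-x_j^\top\gamma_B$. So at least $\ell_*+1$ of them have order $t$. By Lemmas 4(a) and 1(a), the part of $W_B$ with $\sigma\le1$ is $O(t^{-\ell_*-1+\epsilon})$.

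For $\sigma\ge1$, use Lemma 1(a). Up to constants, bound $\ell_*$ of these factors by $t^{-1}$, one more by $t^{-c}\sigma^{c-1}$, and all remaining factors by $\sigma^{-1}$. Since $n-\ell_*\ge k$, the product is $O(t^{-\ell_*-c}\sigma^{p-k+c})$. Lemma 4(b) now gives (6).

(a) If $B\not\subset K$, then $\gamma_B\ne0$, so (6) applies with $\ell_*=\ell$. Since $\Phi\gtrsim t^{-\ell-\epsilon}$, we get $\Delta\lesssim t^{-c+\epsilon}$. Apply Lemma 4(c) and Theorem 2(b).

(b) For $\gamma\in\Gamma$, let $U_\gamma$ be the union of $\mathcal C_B\times(0,\infty)$ over $B\subset K_\gamma$. These sets are disjoint.

The substitution $\beta=\beta'+t\gamma$ turns the data into $a+t(b-X\gamma)$, whose clean set is $K_\gamma$. It preserves the prior and the residuals, and it translates the cells. Assumption (P) still holds, because $|K_\gamma|\ge k$. Thus $m_{K_\gamma}$ is finite and independent of $t$, and $Q_\gamma$ is a fixed law translated by $t\gamma$.

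Let $q_\gamma$ be the density of $Q_\gamma$. Applying (5) to the translated problem gives

$$\int|wL1_{U_\gamma}-\mu_\gamma q_\gamma|=o(\mu_\gamma).$$

By (3) and (6), all other cells have total mass $O(t^{-\ell_*-c})$. This is negligible, because $\mu_\gamma\gtrsim t^{-\ell_*-\epsilon}$. Summing over $\Gamma$ proves (b).

(c) With comparable tails, $\mu_\gamma\asymp f(t)^{\ell_*}$ for every $\gamma\in\Gamma$. All mixture weights in (b) are therefore bounded away from zero. If $\Gamma$ contains some $\gamma\ne0$, the component $Q_\gamma$ escapes to infinity and robustness fails. The other direction is (a). ∎

### Proof of Theorem 4

(a) Let $\sigma\ge1$, $\omega\ge1$ and $v_i=x_i^\top\beta/\sigma$.

- For $i\in K$, the ratio $y_i/\sigma$ is bounded, so Lemma 1(a) gives $f_\sigma(r_i)\lesssim\sigma^{-1}\langle v_i\rangle^{-1}$.
- For $i\in O$, Lemma 1(c),(d) give $f_\sigma(r_i)\lesssim\sigma^\epsilon f(y_i)\langle(s_iv_i)_+\rangle^{1+\epsilon}$.

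Multiply these bounds, apply Lemma 3, and rename $\epsilon$. We obtain

$$L(\beta,\sigma)/\Phi\lesssim\sigma^{-k+\epsilon}\langle\beta/\sigma\rangle^{-\kappa+\epsilon}\qquad(\sigma\ge1).\tag{7}$$

This bound does not use (P).

Let $B\not\subset K$ and $T=|\beta_B|\gtrsim\omega$. Observe that

$$\prod_{j\notin B}f_\sigma(e_{Bj})=(\sigma/f(0))^pL(\beta_B,\sigma).$$

Choose $j_0\in K\setminus B$, so that $|e_{Bj_0}|\lesssim T$. By Lemma 4(a) and (7) at $\sigma=1$, the part of $W_B/\Phi$ with $\sigma\le1$ is $O(T^{-\kappa+2\epsilon})$.

For $2\epsilon<\nu$, we have $\langle T/\sigma\rangle^{-\kappa+\epsilon}\le(T/\sigma)^{-\nu+2\epsilon}$. By (7), the part with $\sigma\ge1$ is at most a constant times

$$T^{-\nu+2\epsilon}\int_1^\infty w(\sigma)\,\sigma^{p-k+\nu-\epsilon}\,d\sigma .$$

The integral is finite by Lemma 4(b), since $k-p-\nu\ge\lambda$. This proves the bound on $\Delta$. Theorem 2(b) then applies along every sequence with $\omega\to\infty$, which gives uniformity.

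(b) If the rows in $I\subset K$ span $\mathbb R^p$, then $1+|\beta|+\sigma\lesssim1+\sum_{j\in I}(\sigma+|r_j|)$. By Lemma 1(a),

$$(1+|\beta|+\sigma)L_I\lesssim L_I+\sum_{j\in I}L_{I\setminus\{j\}}.\tag{8}$$

Deleting one clean observation lowers the margin by at most one. Thus every $I\subset K$ with $|I|\ge k-M$ has margin at least one, which forces its rows to span $\mathbb R^p$. It also satisfies $|I|-p>\lambda$.

Part (a), applied to the data indexed by $I\cup O$, gives $m_I<\infty$ and $\int\pi L_I|R-1|\to0$. Iterating (8) shows that $Q$ has finite $M$th moments and that

$$\int(1+|\beta|+\sigma)^M\pi L_K|R-1|\lesssim\sum_{I\subset K,\ |I|\ge k-M}\int\pi L_I|R-1|\to0 .$$

Since $Z\to1$, the claim follows.

(c) Let $\gamma\ne0$ attain the margin. Set $b_i=0$ on $K$. On $O$, set $b_i=x_i^\top\gamma$ if $s_ix_i^\top\gamma>0$, and $b_i=s_i$ otherwise. Then $\|b-X\gamma\|_0\le\ell+\kappa\le\ell$, so $\Gamma\ne\{0\}$.

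Let $a$ be any data vector satisfying (P). Each $e_{Bj}$ is affine in $t$ along $a+tb$, so (P) also holds for large $t$. Apply Theorem 3(c). ∎

### Proof of Proposition 7

We have $L/\Phi\to L_K$ pointwise, so it suffices to find a $\Pi$-integrable majorant.

In case (a), inequality (7) bounds $L/\Phi$ by a constant for $\sigma\ge1$. For $\sigma<1$, Lemma 1(b) gives $L(\beta,\sigma)\lesssim\sigma^{-n}L(\beta,1)$. Hence $L/\Phi\lesssim1+\sigma^{-n}$.

In case (b), Lemma 1(a),(c),(d) give $L/\Phi\lesssim\sigma^{-k}\langle\sigma\rangle^c\langle\beta/\sigma\rangle^{\ell+c}$. ∎

## 6. Necessity of slow variation

### Proof of Theorem 5

Choose $A$ with $A\ge2|b_i|$ and $A|b_i|\ge4$ for all $i\in O$. The sets

$$H_1=\{|\beta|\le1,\ A\le\sigma\le2A\},\qquad H_2=\{|\beta|\le1,\ \sigma\le1/A\}$$

have positive $Q$-measure. Robustness implies that $L_O/E_QL_O\to1$ in $Q$-probability. We can therefore choose $\theta_1(t)\in H_1$ and $\theta_2(t)\in H_2$ with $L_O(\theta_1)/L_O(\theta_2)\to1$.

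Write $L_O=\prod_{i\in O}g(r_i/\sigma)/|r_i|$, where $r_i\sim b_it$ uniformly for $|\beta|\le1$. On $H_1$, the ratio $|r_i|/\sigma$ tends to infinity and is eventually at most $t$. On $H_2$ it is eventually at least $2t$. By monotonicity,

$$\prod_{i\in O}\frac{g(s_it)}{g(2s_it)}\le1+o(1).$$

Each factor is eventually at least one, so each tends to one. Iteration and monotonicity extend this from the multiplier $2$ to every $u>0$. ∎

### Proof of Theorem 1

Here $e_{\{i\}j}=y_j-y_i$, so (P) holds with $w=C/\sigma$ and $\lambda=0$. Condition (F1) holds by monotonicity, and $Q$ is proper by [1, Proposition 5].

Theorem 5 shows that condition 1 is necessary. Condition 2 says exactly that $\Gamma=\{0\}$, so Theorem 3 gives the equivalence and the extension to other priors. Finally, $\kappa=k-\max(\ell_-,\ell_+)$, so Theorem 4(a) gives the last claim. ∎

## 7. The rate of rejection

### Proof of Theorem 6(a)

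Put $\eta=\rho\sum_{i\in O}1/\log|y_i|$, so that $\eta\asymp1/\log\omega$. We show that

$$E_Q|R-1-\eta\log\sigma|=o(\eta).\tag{9}$$

Let $G=\{|\beta|+\sigma\le\omega^{1/2}\}$. By (4) and the moment assumption,

$$E_Q[(R+1)1_{G^c}]\lesssim\Delta+E_Q[\langle\sigma\rangle^{1/2}1_{G^c}]\lesssim\Delta+\omega^{-1/4}=o(\eta).$$

Also $E_Q[|\log\sigma|1_{G^c}]\to0$. So $G^c$ contributes $o(\eta)$ to (9).

Let $\psi_i(u)=-\log g(s_ie^u)$, so that $u\psi_i'(u)\to\rho$. On $G$, we have $\zeta_i:=\log(y_i/r_i)=O(\omega^{-1/2})$ for $i\in O$. The mean value theorem gives

$$\log R=\sum_{i\in O}\bigl[\zeta_i+\psi_i'(\xi_i)(\zeta_i+\log\sigma)\bigr],$$

where $\xi_i$ lies between $\log|y_i|$ and $\log(|r_i|/\sigma)$.

For large $\omega$, we have $\xi_i\ge\frac13\log\omega$ on $G$, so $0<\psi_i'(\xi_i)\lesssim\eta$. Since $\log\sigma\le\frac12\log\omega$, it follows that $\log R$ is bounded above on $G$. Hence

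$$|R-1|\lesssim|\log R|\lesssim\eta(1+|\log\sigma|)\quad\text{on }G .$$

At each fixed $(\beta,\sigma)$, we have $\psi_i'(\xi_i)\sim\rho/\log|y_i|$, so $(R-1)/\eta\to\log\sigma$. Dominated convergence proves (9).

It follows that $Z=1+\eta E_Q\log\sigma+o(\eta)$, and so

$$\mathrm{TV}=\frac{E_Q|R-Z|}{2Z}=\eta D+o(\eta).\qquad∎$$

**The moment condition.** Suppose (P) holds, $k>p+\lambda+1$, and any $k-1$ clean rows span $\mathbb R^p$. Then (8) and Lemma 4(c) give $E_Q(|\beta|+\sigma)<\infty$. For the logarithmic moment, Lemma 2 reduces the question to the finiteness of

$$\int_0^1|\log\sigma|\,w\prod_{j\in K\setminus B}f_\sigma(e_{Bj})\,d\sigma\qquad(B\subset K).$$

Under (P2) this is immediate. Under (P1), note that (F1) gives $g(\pm z)\log z\lesssim\int_1^zf(\pm u)\,du\le1$ for $z\ge1$. So one of the $k-p\ge2$ factors absorbs $|\log\sigma|$, and Lemma 4(a) handles the others.

### Proof of Theorem 6(b)

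Let $x$ be the row of the outlier, and put $v=x^\top\beta$. Let $q(z)=E_Qf_\sigma(z-v)$, which is a positive probability density in $z$. Suppose, for a contradiction, that $\mathrm{TV}(z)\le c/\log z$ for all large $z$, where $0<c<D$.

*Step 1: the tail of $f$.* We have $f_\sigma(z-v)/q(z)\to1$ in $L^1(Q)$. The density of $Q$ is continuous and positive, so this convergence also holds in Lebesgue $L^1$ on compact sets. For $0<\alpha_1<\alpha_2$ and $z>v$,

$$\int_{1/\alpha_2}^{1/\alpha_1}f_\sigma(z-v)\frac{d\sigma}\sigma=\frac1{z-v}\int_{\alpha_1(z-v)}^{\alpha_2(z-v)}f .$$

The average of this quantity over $|\beta|\le1$ is therefore asymptotic to $q(z)\log(\alpha_2/\alpha_1)$. Since $v$ is bounded there, applying this to slightly larger and slightly smaller intervals gives

$$\int_{\alpha_1z}^{\alpha_2z}f\sim zq(z)\log(\alpha_2/\alpha_1).$$

Monotone functions that converge pointwise to a continuous limit converge locally uniformly. Hence, for the oriented integral,

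$$\int_{(z-v)/\sigma}^zf=zq(z)\,(\log\sigma+o(1)),\tag{10}$$

uniformly on compact sets of $(\beta,\sigma)$.

*Step 2: a test function.* Fix $c<c'<D$. For a compact set $H$ of positive measure, let $u_H=E_Q[\log\sigma\mid H]$ and

$$\phi=1_H\bigl(1_{\{\log\sigma>u_H\}}-Q(\log\sigma>u_H\mid H)\bigr).$$

Then $E_Q\phi=0$ and $\sup\phi-\inf\phi\le1$. Also

$$E_Q[\phi\log\sigma]=\tfrac12E_Q\bigl[1_H|\log\sigma-u_H|\bigr].$$

Let $H$ increase to the whole space along a sequence on which $u_H$ converges in $[-\infty,\infty]$. By Fatou's lemma, the right side has lower limit at least $D$. Fix $H$ with $E_Q[\phi\log\sigma]>c'$.

*Step 3: the contradiction.* For all large $u$,

$$E_Q[\phi f_\sigma(u-v)]=q(u)E_{P_u}\phi\le q(u)\,\mathrm{TV}(u)\le\frac{c\,q(u)}{\log u}.$$

Integrate over $u>z$. Since $E_Q\phi=0$, the left side becomes $E_Q[\phi\int_{(z-v)/\sigma}^zf]$. By (10), there is $z_0>1$ such that

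$$c'zq(z)\le c\int_z^\infty\frac{q(u)}{\log u}\,du\qquad(z\ge z_0).$$

Divide by $z$ and integrate over $z\ge z_0$. Tonelli's theorem gives

$$c'\int_{z_0}^\infty q\ \le\ c\int_{z_0}^\infty q(u)\frac{\log(u/z_0)}{\log u}\,du\ \le\ c\int_{z_0}^\infty q .$$

Since $0<\int_{z_0}^\infty q\le1$, this contradicts $c<c'$. ∎
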